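\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\z}{\bm{z}}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{A Direct Proof of the Point-Conic Incidence Bound over $\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the incidence bound of Mohammadi, Pham and Warren for points and irreducible conics over prime fields. Earlier proofs reduce the problem to a point-line incidence theorem. Ours uses no incidence theorem: it consists of one interpolation, one $2\times2$ Wronskian and a count of zeros. It also yields the sharper bound for conics over arbitrary fields recently found by Makhul and Warren.
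\end{abstract}

\section{Introduction}

Let $\F$ be a field. Given a finite set $\cP\subseteq\F^2$ and a finite set $\cC$ of plane curves, let $I(\cP,\cC)$ count the pairs $(\z,C)\in\cP\times\cC$ with $\z\in C$. The model estimate for this quantity is that of Szemer\'edi and Trotter \cite{ST}, according to which a set $\cL$ of lines in $\R^2$ satisfies
\begin{equation}\label{eq:ST}
I(\cP,\cL)\ll |\cP|^{2/3}|\cL|^{2/3}+|\cP|+|\cL|.
\end{equation}

Over $\F_p$, the first non-trivial point-line bound is due to Bourgain, Katz and Tao \cite{BKT}. Stevens and de~Zeeuw \cite{SdZ} derived a much stronger one from Rudnev's point-plane theorem \cite{Rud}. Following an idea of Rudnev and Wheeler \cite{RW}, Warren and Wheeler \cite{WW} transferred it to M\"obius transformations. Mohammadi, Pham and Warren \cite{MPW} then reached arbitrary irreducible conics, by mapping the conics through two given points to M\"obius transformations.

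In 2026, Lewko \cite{Lew} and, independently, Miao and Xie \cite{MX} proved \eqref{eq:ST} over every field, with an extra term $|\cP||\cL|/p$ in characteristic $p$. Their proofs use the polynomial method and are compared by Yu \cite{Yu}. A two-page proof has since appeared \cite{Two}, and Le Quang-Ham \cite{Le} has extended Lewko's method to a planar algebraic Zarankiewicz theorem. The shortest route to the point-conic bound that we know of is that of Makhul and Warren \cite{MW}, who treat curves of any fixed degree. For conics, they fix three points, view the conics through them as points of a projective plane, apply Lewko's theorem in that plane, and sum over all triples and all dyadic scales of richness.

Both routes therefore require a complete proof of a point-line theorem, followed by a reduction to it. The purpose of this note is to replace the two stages by a single elementary argument, about two pages long, which works with the conics themselves. We construct one auxiliary polynomial and find a point of $\cP$ at which its gradient is non-zero. This gradient gives a form which vanishes to high order at every conic through the point, so there are few such conics. The only outside result is B\'ezout's bound for the number of points common to a conic and another curve. No changes of coordinates, intersection multiplicities or dyadic sums are needed.

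Several ideas are borrowed. Interpolating in both position and curve parameters, with separate degree bounds, so as to obtain high-order vanishing, is the idea of Lewko and of Miao and Xie. The plan of deleting poor points and curves and then examining just one of them follows \cite{Two}. We have not compared our argument with the full text of that note, and claim no novelty for its analogue for lines. Differentiating a polynomial of least degree is familiar from the joints problem \cite{KSS,Qui}. Lemma~\ref{lem:zeros} is a variant of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, and is related to the count of rich points on a curve in \cite{MX}.

\subsection{The point-conic bound over prime fields}

By an irreducible conic we mean an irreducible polynomial of degree two in $\F[x,y]$, taken up to a scalar factor, together with its zero set. The result to be proved is \cite[Theorem~1.1]{MPW}.

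\begin{theorem}[Mohammadi, Pham and Warren]\label{thm:main}
Let $\cP\subseteq\F_p^2$ satisfy $|\cP|\ll p^{15/13}$, and let $\cC$ be a set of irreducible conics over $\F_p$. Then
\[
I(\cP,\cC)\ll |\cP|^{23/27}|\cC|^{23/27}+|\cP|^{13/9}|\cC|^{12/27}+|\cC|.
\]
\end{theorem}

Our proof needs only the weaker assumption $|\cP|\ll p^{7/4}$.

\subsection{The point-conic bound over arbitrary fields}

A different choice of one parameter gives the case of conics in \cite[Theorem~1]{MW}. Here and below, $p$ denotes the characteristic of $\F$, with $p=\infty$ in characteristic zero.

\begin{theorem}[Makhul and Warren]\label{thm:general}
Let $\cP\subseteq\F^2$ be finite, and let $\cC$ be a finite set of irreducible conics over $\F$. Then
\[
I(\cP,\cC)\ll |\cP|^{5/6}|\cC|^{5/6}+|\cP||\cC|^{3/4}+\frac{|\cP||\cC|}{p}+|\cC|.
\]
\end{theorem}

The wider range in Theorem~\ref{thm:main} can also be deduced from Theorem~\ref{thm:general} and the K\H{o}v\'ari--S\'os--Tur\'an bound, so our contribution is the proof rather than the estimates. For comparison, over $\R$ the theorem of Pach and Sharir \cite{PS} gives $I(\cP,\cC)\ll|\cP|^{5/9}|\cC|^{8/9}+|\cP|+|\cC|$.

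\section{Proof of the bound over prime fields (Theorem~\ref{thm:main})}

Until the last step, the field $\F$ is arbitrary. Put $m=|\cP|$ and $n=|\cC|$, and assume $m,n\ge1$. Let $Q$ be the six-dimensional space of polynomials of degree at most two in $\F[x,y]$, and fix an equation $f_C\in Q$ for each $C\in\cC$. For a subspace $V\subseteq Q$ and a point $\z$, write $V_{\z}=\{f\in V: f(\z)=0\}$. We use the following case of B\'ezout's theorem.

\begin{theorem}\label{thm:bezout}
If $f\in\F[x,y]$ is irreducible of degree two and does not divide $g\in\F[x,y]$, then $f$ and $g$ have at most $2\deg g$ common zeros in $\F^2$.
\end{theorem}

The multiplicity $\mult(W,v)$ of a polynomial $W$ at a vector $v$ is the least degree of a monomial in $h$ occurring in $W(v+h)$, and is infinite if $W=0$. It is additive on products, falls by at most one under partial differentiation, and does not fall when $W$ is restricted to a subspace containing $v$. A \emph{form} is a homogeneous polynomial. We first bound how often a form can vanish at rich conics.

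\begin{lemma}\label{lem:zeros}
Let $s\ge1$ be an integer, and suppose that every conic of $\cC$ contains more than $6s$ points of $\cP$. If $V\subseteq Q$ is a subspace of dimension $j+2\ge2$ and $W$ is a non-zero form on $V$, then
\[
\sum_{C\in\cC:\ f_C\in V}\mult(W,f_C)\le (m/s)^j\deg W.
\]
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ says that a binary form has at most $\deg W$ linear factors. Let $j\ge1$. Both sides are additive on products, so we may assume that $W$ is irreducible.

Put $U=\ker W$ if $W$ is linear, and $U=V$ otherwise. Call $\z\in\cP$ \emph{good} if some member of $U$ is non-zero at $\z$. In that case $V_{\z}$ is a hyperplane of $V$. The restriction of $W$ to it is a non-zero form, since otherwise $W$, being irreducible, would be linear with $U=V_{\z}$.

For each $C\in\cC$, the space $U$ contains a polynomial not divisible by $f_C$, because $\dim U\ge2$. By Theorem~\ref{thm:bezout}, all but at most four points of $\cP\cap C$ are good, and so at least $s$ are. Hence
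\[
s\sum_{f_C\in V}\mult(W,f_C)\le\sum_{\z\text{ good}}\ \sum_{f_C\in V_{\z}}\mult(W|_{V_{\z}},f_C)\le m\,(m/s)^{j-1}\deg W.\qedhere
\]
\end{proof}

Taking $V=Q$ and $W(f)=f(\z)$ shows that, under the hypothesis of the lemma, every point $\z$ lies on at most $(m/s)^4$ conics of $\cC$. The main step is to improve this for one point.

\begin{proposition}\label{prop:point}
Let $s>5m/p$ be a positive integer, and suppose that every conic of $\cC$ contains more than $6s$ points of $\cP$. Then some point of $\cP$ lies on at most $(10m/s^2+1)(m/s)^3$ conics of $\cC$.
\end{proposition}

\begin{proof}
\emph{Interpolation.} For variables $t=(t_1,\dots,t_5)$, put
\[
q(x,y,t)=t_1x^2+t_2xy+t_3y^2+t_4x+t_5y.
\]
Consider polynomials $G(x,t,b)$ which have degree at most $s$ in $x$ and are homogeneous of degree $d$ in the six variables $(t,b)$. Set $F(x,y,t)=G(x,t,q(x,y,t))$, and require that
\begin{equation}\label{eq:interp}
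F(\z,t)=0\ \text{ in }\F[t]\quad\text{for every }\z\in\cP.
\end{equation}
This imposes $m\binom{d+4}{4}$ linear conditions on $(s+1)\binom{d+5}{5}=\frac{(s+1)(d+5)}{5}\binom{d+4}{4}$ coefficients, so there is a solution $G\neq0$ when $d=\lfloor 5m/s\rfloor$. Fix a solution $G\ne0$ with $d$ as small as possible. Then $d\le 5m/s<p$.

\emph{Choice of the point.} A conic of $\cC$ meets each vertical line at most twice, so the points of $\cP$ have more than $s$ distinct $x$-coordinates. Thus $G$ involves $b$, as otherwise \eqref{eq:interp} would force $G=0$. Since $d<p$, the partial derivative $G_b$ is non-zero. By the minimality of $d$, there is a point $\z=(x_0,y_0)\in\cP$ with $G_b(x_0,t,q(\z,t))\ne0$ in $\F[t]$. Fix this point, and define two forms of degree $d$ by
\[
A(t)=F_x(\z,t),\qquad B(t)=F_y(\z,t)=q_y(\z,t)\,G_b(x_0,t,q(\z,t)).
\]
The coefficient of $t_5$ in $q_y(\z,t)$ is $1$, so $B\neq0$. We regard forms in $t$ as forms on $Q_{\z}$, through the linear isomorphism $t\mapsto q(x,y,t)-q(\z,t)$ from $\F^5$ to $Q_{\z}$.

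\emph{Vanishing at each conic.} Let $C\in\cC$ pass through $\z$, and write $f_C=q(x,y,\tau)-\beta$ with $\tau\in\F^5$ and $\beta\in\F$. Since $q$ is linear in $t$, for variables $h=(h_1,\dots,h_5)$ we have
\begin{equation}\label{eq:taylor}
F(x,y,\tau+h)\equiv G\bigl(x,\tau+h,\beta+q(x,y,h)\bigr)\pmod{f_C}.
\end{equation}
Take a monomial $h^\alpha$ of degree $|\alpha|\le s$. Its coefficient on the right of \eqref{eq:taylor} has degree at most $s+2|\alpha|\le3s$ in $x,y$, because $q(x,y,h)$ is a linear form in $h$ and has degree two in $x,y$. By \eqref{eq:interp}, this coefficient vanishes on $\cP\cap C$, which has more than $6s$ points. It is therefore divisible by $f_C$, by Theorem~\ref{thm:bezout}, and so is the coefficient of $h^\alpha$ on the left.

Put $u=q_y(\z,\tau)$ and $v=q_x(\z,\tau)$. Every multiple $g$ of $f_C$ satisfies $ug_x(\z)-vg_y(\z)=0$. Applying this to the coefficients on the left of \eqref{eq:taylor}, we obtain
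\begin{equation}\label{eq:contact}
\mult(E,\tau)>s,\qquad\text{where } E=uA-vB.
\end{equation}
Moreover $(u,v)\ne(0,0)$. Otherwise $f_C$ would be a quadratic form in $x-x_0$ and $y-y_0$, and a second point of $C$ would give it a linear factor.

\emph{The Wronskian.} We now find one non-zero form $W$, independent of $C$ and of degree at most $2d+s$, such that $\mult(W,\tau)\ge s$ for every $C\in\cC$ through $\z$. Write $\partial_i=\partial/\partial t_i$.

If $A\,\partial_iB-B\,\partial_iA\neq0$ for some $i$, let $W$ be this form. It has the required multiplicity by \eqref{eq:contact} and the identities
\[
uW=E\,\partial_iB-B\,\partial_iE,\qquad vW=E\,\partial_iA-A\,\partial_iE.
\]

Otherwise all partial derivatives of $A/B$ vanish. When $A/B$ is written in lowest terms, its denominator then divides each of its own partial derivatives, so these are zero. Having degree less than $p$, the denominator is constant. As $A$ and $B$ are forms of the same degree, $A=\lambda B$ for some $\lambda\in\F$. Thus $E=L(\tau)B$, where $L(t)=\lambda q_y(\z,t)-q_x(\z,t)$ is a linear form, non-zero because its coefficient of $t_4$ is $-1$. By \eqref{eq:contact}, either $L(\tau)=0$ or $\mult(B,\tau)>s$, so we may take $W=L^sB$.

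Finally, if $r$ conics of $\cC$ pass through $\z$, then Lemma~\ref{lem:zeros} with $V=Q_{\z}$ gives $rs\le(m/s)^3(2d+s)$. Since $d\le5m/s$, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:param}
For arbitrary $\cP$ and $\cC$, and every integer $s\ge1$, we have
\begin{equation}\label{eq:weak}
I(\cP,\cC)\le 6sn+\frac{m^5}{s^4}.
\end{equation}
If in addition $s>5m/p$, then
\begin{equation}\label{eq:strong}
I(\cP,\cC)\le 6sn+\frac{10m^5}{s^5}+\frac{m^4}{s^3}.
\end{equation}
\end{corollary}

\begin{proof}
Delete points and conics one at a time until no conic is left. If some remaining conic contains at most $6s$ remaining points, delete it. Otherwise delete a point lying on the fewest remaining conics. The deleted conics account for at most $6sn$ incidences. Each deleted point accounts for at most $(m/s)^4$, by the observation after Lemma~\ref{lem:zeros}. If $s>5m/p$, it accounts for at most $(10m/s^2+1)(m/s)^3$, by Proposition~\ref{prop:point}. In both cases we apply the result to the remaining configuration, which has at most $m$ points.
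\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume only that $m\ll p^{7/4}$, and take $s=\lceil m^{23/27}n^{-4/27}\rceil$. Then
\[
sn\le(mn)^{23/27}+n,\qquad \frac ms\le(mn)^{4/27},\qquad \frac{m^4}{s^3}\le m^{13/9}n^{12/27}.
\]
If $s>5m/p$, the theorem follows at once from \eqref{eq:strong}. If not, then $s\le5m/p\ll m^{3/7}$, which rearranges to $s\ll(m/s)^{3/4}$. Hence
\[
\frac{m^5}{s^4}=s\Bigl(\frac ms\Bigr)^5\ll\Bigl(\frac ms\Bigr)^{23/4}\le(mn)^{23/27},
\]
and the theorem follows from \eqref{eq:weak}.
\end{proof}

\section{Proof of the bound over arbitrary fields (Theorem~\ref{thm:general})}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply \eqref{eq:strong} with
\[
s=1+\bigl\lfloor\max\{m^{5/6}n^{-1/6},\ mn^{-1/4},\ 5m/p\}\bigr\rfloor.
\]
Then $sn\le n+(mn)^{5/6}+mn^{3/4}+5mn/p$, while $m^5/s^5\le(mn)^{5/6}$ and $m^4/s^3\le mn^{3/4}$.
\end{proof}

\begin{remark}
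The characteristic enters Proposition~\ref{prop:point} only through the fact that a non-constant polynomial of degree less than $p$ has a non-zero derivative. Some restriction is necessary: the full plane $\F_p^2$ and all of its irreducible conics determine $\gg p^6$ incidences, so the term $|\cP||\cC|/p$ cannot be removed from Theorem~\ref{thm:general}.
\end{remark}

\end{document}
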